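\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}{Claim}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\rF}{\frac r2\cdot F}

\title{Sharp stability for matchings in tripartite 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{tripartite 3-graph} is a hypergraph, possibly with repeated edges, in which every edge consists of one vertex from each of three classes. If it is $r$-regular with $n$ vertices in each class, then it has a matching of size at least $n/2$. The extremal examples are the disjoint unions of copies of $\rF$, the truncated Fano plane with every edge taken $r/2$ times. Haxell and Narins proved that if the matching number is at most $(1+\epsilon)n/2$, then at least $(1-c\epsilon)n/2$ components are copies of $\rF$, where $c=22r-77/3$. We determine the best possible coefficient $c$ for all sufficiently large $r$: it is $r$ when $r$ is odd and $r+1$ when $r$ is even. For every $r$ we show that $c=4r-1$ suffices, even under a one-sided degree condition of Aharoni, Kotlar and Ziv for which the known coefficient was quadratic in $r$. Our proofs use no topology. They rest on a general technical theorem about weighted hypergraphs, which we prove by distributing the weight over a maximum matching with as few conflicts as possible.
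\end{abstract}

\section{Introduction}

A \emph{tripartite 3-graph} $H$ has a vertex set partitioned into three \emph{classes}, and each of its edges is a \emph{triple}, by which we mean a set containing exactly one vertex from each class. Parallel edges are allowed, and edges are always counted with multiplicity. The \emph{matching number} $\nu(H)$ is the largest number of pairwise disjoint edges of $H$.

Regular bipartite graphs of positive degree have perfect matchings, but with three classes only half as much is guaranteed. A theorem of F\"uredi~\cite{Fu} on fractional matchings shows that every tripartite 3-graph of maximum degree at most $r$ satisfies $|E(H)|\le 2r\nu(H)$. This also follows from Aharoni's proof~\cite{Ah} of Ryser's conjecture for tripartite 3-graphs. In particular, if $H$ is $r$-regular with $n$ vertices in each class, then $\nu(H)\ge n/2$.

The extremal examples come from the \emph{truncated Fano plane} $F$, which has classes $\{x_i,y_i\}$ for $i=1,2,3$, and edges
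$$x_1x_2x_3,\qquad x_1y_2y_3,\qquad y_1x_2y_3,\qquad y_1y_2x_3.$$
We write $s\cdot F$ for the hypergraph in which each of these edges is taken $s$ times. For even $r$, a disjoint union of copies of $\rF$ is $r$-regular and has matching number $n/2$. By the work of Haxell, Narins and Szab\'o~\cite{HNS} there are no other regular examples. Using a topological version of Hall's theorem (see~\cite{AH}), Haxell and Narins~\cite{HN} proved the following stability result. Here and below, the number of copies of $\rF$ is understood to be zero when $r$ is odd.

\begin{thm}\label{HNreg}
Let $r\ge2$ and $\epsilon\ge0$, and let $H$ be an $r$-regular tripartite 3-graph with $n$ vertices in each class. If $\nu(H)\le(1+\epsilon)n/2$, then at least $(1-c\epsilon)n/2$ components of $H$ are copies of $\rF$, where $c=22r-77/3$.
\end{thm}

They also answered a question of Aharoni, Kotlar and Ziv by proving a version in which only one class is required to have large degrees.

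\begin{thm}\label{HNone}
Let $r\ge2$ and $\epsilon\ge0$, and let $H$ be a tripartite 3-graph. Suppose that one class consists of $n$ vertices of degree at least $r$, and that all other vertices have degree at most $r$. If $\nu(H)\le(1+\epsilon)n/2$, then $H$ contains at least $(1-c\epsilon)n/2$ disjoint copies of $\rF$, where $c=72r^2-150r+77$.
\end{thm}

Haxell and Narins gave constructions that limit how far these two theorems can be improved, but the correct dependence on $r$ was left open.

\begin{quest}\label{Q}
What are the smallest coefficients $c=c(r)$ for which Theorems~\ref{HNreg} and~\ref{HNone} hold?
\end{quest}

\paragraph{Regular hypergraphs.}
Our main theorem answers Question~\ref{Q} exactly for Theorem~\ref{HNreg}, provided that $r$ is large. Throughout the paper we set
$$R=\begin{cases} r&\text{if $r$ is odd,}\\ r+1&\text{if $r$ is even.}\end{cases}$$

\begin{thm}\label{main}
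There is an absolute constant $r_0$ such that the following holds for all $r\ge r_0$. Let $H$ be an $r$-regular tripartite 3-graph with $n$ vertices in each class, exactly $k$ of whose components are copies of $\rF$. Then
$$\nu(H)\ge\frac n2+\frac{n-2k}{2R}.$$
Equivalently, Theorem~\ref{HNreg} holds with $c=R$.
\end{thm}

No relation between $n$ and $r$ is assumed. For large odd $r$, the theorem says that every $r$-regular tripartite 3-graph has a matching of size at least $\frac{r+1}{2r}n$. The next statement shows that these bounds are attained. We include its short proof for completeness and claim no novelty for it (see the constructions in~\cite{HN}).

\begin{thm}\label{examples}
For every $r\ge2$ there is a connected $r$-regular tripartite 3-graph with $R$ vertices in each class and matching number at most $(R+1)/2$.
\end{thm}

Disjoint unions of these hypergraphs, together with any number of copies of $\rF$ when $r$ is even, give equality in Theorem~\ref{main}. They also show that $c\ge R$ is necessary in both Theorem~\ref{HNreg} and Theorem~\ref{HNone}, for every $r$.

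\paragraph{Maximum degree.}
We approach Theorem~\ref{HNone} by bounding the number of edges in terms of the maximum degree and the matching number. For graphs, this problem was solved by Chv\'atal and Hanson~\cite{CH}. Our first bound holds for all $r$, and our second is exact for large $r$.

\begin{thm}\label{allr}
Let $H$ be a tripartite 3-graph with maximum degree at most $r$, exactly $k$ of whose components are copies of $\rF$. Then $|E(H)|\le(2r-\frac12)\nu(H)+\frac k2$.
\end{thm}

\begin{thm}\label{maxdeg}
If in addition $r\ge r_0$, then $|E(H)|\le(2r-1)\nu(H)+k$. This bound is best possible.
\end{thm}

Given $H$ as in Theorem~\ref{HNone}, delete edges until each of the $n$ special vertices has degree exactly $r$. The resulting hypergraph has $rn$ edges, so Theorem~\ref{allr} gives
$$k\ge 2rn-(4r-1)(1+\epsilon)\frac n2=\bigl(1-(4r-1)\epsilon\bigr)\frac n2.$$
Thus Theorems~\ref{HNreg} and~\ref{HNone} both hold with $c=4r-1$ for every $r\geq2$, and in particular the right coefficient in Theorem~\ref{HNone} is linear in $r$. In the same way, Theorem~\ref{maxdeg} gives $c=2r-1$ for large $r$.

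Our proofs classify the edges of $H$ by how many edges of a maximum matching they meet. This count is familiar from local search for set packing; see Hurkens and Schrijver~\cite{HS}, and Chan and Lau~\cite{CL}, who combine it with bounds on intersecting families. We apply it to a maximum matching whose edges meet as few other edges as possible. A similar least destructive choice, followed by a double count, is used by Haxell and Wdowinski~\cite{HW} in their stability theorem for independent transversals.

Section~\ref{sec-int} introduces the method and proves Theorem~\ref{allr}. Our main technical result, Theorem~\ref{key}, occupies Section~\ref{sec-key}. From it we derive Theorem~\ref{maxdeg} in Section~\ref{sec-maxdeg} and Theorem~\ref{main} in Section~\ref{sec-main}. The examples are described in Section~\ref{sec-ex}, and Section~\ref{sec-end} discusses what remains open.

\section{Intersecting families and the proof of Theorem~\ref{allr}}\label{sec-int}

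A nonempty family of triples is a \emph{star} if its members have a common vertex. It is a \emph{triangle on $T$} if it is not a star, and $T$ is a triple that shares at least two vertices with every member. It is a \emph{cluster} if its distinct members form a copy of $F$. The following classification is elementary.

\begin{lem}\label{classify}
Every nonempty intersecting family of triples is a star, a triangle or a cluster.
\end{lem}

\begin{proof}
Assume that the family is not a star. Suppose first that two members share exactly two vertices $a$ and $b$. Then every member contains $a$ or $b$. Some member avoids $a$ and some member avoids $b$, and any two such members can meet only in the third class. Hence all members that avoid $a$ or $b$ contain the same vertex $c$ of that class, and the family is a triangle on $\{a,b,c\}$.

Otherwise any two distinct triples in the family share exactly one vertex. No vertex $v$ lies in three distinct triples, since a member avoiding $v$ would meet them in three different vertices outside the class of $v$. So there are at most four distinct triples. If there are three, their three points of intersection form a triple $T$, and the family is a triangle on $T$. If there are four, they form a copy of $F$.
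\end{proof}

A cluster is covered by two vertices. So if its degrees are at most $r$, then it has $2r-\sigma$ edges for some $\sigma\ge0$, which we call its \emph{defect}. Any two of its four triples share a vertex, so a cluster of defect $0$ is a copy of $\rF$.

\begin{lem}\label{slack}
Let $P$ be a nonempty intersecting family of triples, in which each vertex $v$ has degree $p(v)\le r$. Suppose that the number $s$ satisfies
\begin{equation}\label{eq-s}
s\le 3r-\sum_{v\in f}p(v)\qquad\text{for every }f\in P,
\end{equation}
and set $D=2r-|P|-s/2$. Then the following hold.
\begin{itemize}
\item[(a)] If $a$ lies in every member of $P$, and $\{a,v,v'\}\in P$, then $2D\ge r-|P|+p(v)+p(v')$.
\item[(b)] Let $P$ be a triangle on $T$. If $T\in P$ then $2D\ge r$. If some member of $P$ avoids $c\in T$ and contains $v\notin T$, then $2D\ge r-p(c)+p(v)$.
\item[(c)] If $P$ is a cluster of defect $\sigma$, then $s\le3\sigma/2$ and $D\ge\sigma/4$.
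\end{itemize}
In particular $D\ge0$, and $D>0$ unless $P$ is a copy of $\rF$.
\end{lem}

\begin{proof}
By~\eqref{eq-s} we have $2D\ge r-2|P|+\sum_{v\in f}p(v)$ for every $f\in P$. This gives (a) because $p(a)=|P|$, and it gives (b) because $\sum_{v\in T}p(v)\ge2|P|$. In a cluster, the average of $\sum_{v\in f}p(v)$ over the four triples is $3|P|/2$. Hence $s\le3\sigma/2$ and $D=\sigma-s/2\ge\sigma/4$. The last assertion now follows from Lemma~\ref{classify}.
\end{proof}

For an edge $e$ of a hypergraph, let $N(e)$ denote the family of all edges that meet $e$, including $e$ itself.

\begin{proof}[Proof of Theorem~\ref{allr}]
Among all maximum matchings of $H$, choose $M$ to minimize $\sum_{e\in M}|N(e)|$. For $e\in M$, let $P(e)$ consist of the edges that meet $e$ and no other edge of $M$, and set $s(e)=|N(e)|-|P(e)|$. Every edge meets some edge of $M$, so
$$|E(H)|\le\sum_{e\in M}\bigl(|P(e)|+s(e)/2\bigr).$$

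The family $P(e)$ is intersecting, since otherwise we could replace $e$ by two edges. For $f\in P(e)$, the set $M-e+f$ is a maximum matching, so $|N(e)|\le|N(f)|$. Since $P(e)\subseteq N(f)$, it follows that $s(e)\le|N(f)\setminus P(e)|$. Therefore~\eqref{eq-s} holds for $P(e)$ and $s(e)$.

As $2D$ is an integer, Lemma~\ref{slack} shows that the term of $e$ in the sum above is at most $2r-\frac12$, unless $P(e)$ is a copy of $\rF$. In that case the term is $2r$, and $P(e)$ is a component of $H$. This happens for at most $k$ edges $e$.
\end{proof}

\section{Weighted hypergraphs with no heavy configurations}\label{sec-key}

From here to the end of Section~\ref{sec-main} we assume that $r$ is sufficiently large. All constants implied by $O(\cdot)$ are absolute. Set
$$u=\frac{R+1}{R},\qquad m=\frac{2r}{R},\qquad w=2u+m,\qquad \kappa=4000.$$
Thus $1<u\le1+1/r$ and $2-2/r\le m\le2$. Also $w=4$ if $r$ is even, and $w=4+2/r$ if $r$ is odd. We call a cluster \emph{heavy} if its defect is less than $20$.

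The next definition describes what remains of a tripartite 3-graph after its densest parts have been contracted. The contracted parts form the set $Z$.

\begin{defi}\label{system}
A \emph{system} is a hypergraph $G$ with nonnegative edge weights, whose vertex set is the disjoint union of sets $W$ and $Z$, where $W$ is partitioned into three classes. Each edge has between one and three vertices, with at most one in each class, and the following hold.
\begin{itemize}
\item[(a)] Degrees in $W$ are at most $r$, and degrees in $Z$ are at most $\kappa$.
\item[(b)] An edge with three vertices in $W$ is called \emph{long}, and has weight $3u$. An edge $f$ with exactly two vertices in $W$ is called \emph{short}, and has a third vertex $z(f)\in Z$. Its weight is at most $w$, and at most $w-\frac12$ if $d(z(f))>3$. Any other edge has weight at most $5.6$ if it meets $W$, and at most $7$ otherwise.
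\item[(c)] The long edges contain no heavy cluster.
\item[(d)] For each triple $T\subseteq W$, the edges with at least two vertices in $T$ have total weight at most $6r-\kappa$.
\end{itemize}
\end{defi}

\begin{thm}\label{key}
The total weight of a system $G$ is at most $6r\nu(G)$.
\end{thm}

\begin{proof}
Deleting edges from a system leaves a system. If an edge $f$ has at most one vertex in $W$, then $N(f)$ has weight at most $5.6r+21\kappa<6r$, and deleting $N(f)$ reduces the matching number. So by induction we may assume that every edge is long or short.

Choose a maximum matching $M$ with as many short edges as possible, and subject to this, minimizing
$$\sum_{e\in M\text{ long}}|N(e)|+\sum_{e\in M\text{ short}}d(z(e)).$$
A short edge $f\notin M$ is \emph{blocked} if $z(f)$ is covered by $M$. Every edge that is not blocked meets some edge of $M$ in $W$. Such an edge is \emph{private} if it meets exactly one edge of $M$, and \emph{shared} otherwise. For $e\in M$, let $P(e)$ be the family of private edges that meet $e$, so that $e\in P(e)$. As before, $P(e)$ is intersecting, and $M-e+f$ is a matching for every $f\in P(e)$.

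We will distribute all the weight among the edges of $M$ so that each receives at most $6r$. Shared edges will not always be divided evenly. To decide how to divide them, we first study the families $P(e)$.

\paragraph{Long edges of $M$.}
Let $e\in M$ be long. By the choice of $M$, every $f\in P(e)$ is long and satisfies $|N(e)|\le|N(f)|$. Hence Lemma~\ref{slack} applies to $P=P(e)$ and $s=|N(e)\setminus P(e)|$. Let $D$ be as in that lemma. We say that $e$ is \emph{flexible} if $D<r/50$, and $P$ is either a star with exactly one common vertex $a$, or a triangle on some triple $T$. The \emph{core} $K$ of $e$ is $\{a\}$ in the first case and $e\cap T$ in the second.

\begin{claim}\label{flex}
Let $e$ be flexible. Then at most $4D$ edges outside $P$ meet $K$. Moreover, every set of at most six vertices outside $K$ is avoided by some member of $P$.
\end{claim}

In the star case, Lemma~\ref{slack}(a) gives $|P|\ge r-2D$, and $p(v)\le2D$ for all $v\ne a$. In the triangle case, Lemma~\ref{slack}(b) gives $T\notin P$. Since every vertex of $T$ is avoided by some member of $P$, it also gives $p(v)\ge r-2D$ for $v\in T$, and $p(v)\le2D$ for $v\notin T$. Writing $K=\{a,b\}$ and $T=\{a,b,c\}$, the number of members that avoid $c$ is $(p(a)+p(b)-p(c))/2\ge r/2-2D$.

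The first assertion follows in both cases. In both cases we have also found at least $r/2-2D>12D$ members of $P$ such that each vertex outside $K$ lies in at most $2D$ of them. This proves Claim~\ref{flex}.

\paragraph{Short edges of $M$.}
Let $e\in M$ be short, with $e\cap W=\{a,b\}$. Let $\cA$ consist of the members of $P(e)$ that contain $a$ but not $b$, and $\cB$ of those that contain $b$ but not $a$. Suppose that $\cA\cup\cB$ has $x$ short edges and $y$ long edges.

\begin{claim}\label{cross}
If $|\cA|,|\cB|>2\kappa$, then all edges of $\cA\cup\cB$ contain a common vertex $c$ of the third class. In any case $x+y\le r+2\kappa$.
\end{claim}

An edge of $\cA$ and an edge of $\cB$ must meet, and they can do so only in $Z$ or in the third class. Suppose that $|\cA|,|\cB|>2\kappa$. An edge of $\cB$ meets at most $\kappa$ edges in $Z$, so it has a vertex in the third class that lies in more than half of the edges of $\cA$. There is only one such vertex $c$. Each edge of $\cA$ meets some edge of $\cB$ outside $Z$, so it contains $c$ as well. The bound on $x+y$ follows from the degree bound in $W$, and Claim~\ref{cross} is proved.

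We say that $e$ is \emph{rich} if $x\ge0.9r$. The vertex $b$ is \emph{free} if $e$ is rich and $\cA$ contains more than $2\kappa$ short edges. Similarly, $a$ is free if $e$ is rich and $\cB$ contains more than $2\kappa$ short edges.

\paragraph{The distribution of weight.}
Let $f$ be a shared edge that meets $e\in M$. We call $f$ \emph{soft at $e$} in either of two situations:
\begin{itemize}
\item $e$ and $f$ are long, $e$ is flexible, and $f$ avoids the core of $e$;
\item $e$ and $f$ are short, and $f$ meets $e$ in a free vertex.
\end{itemize}

\begin{claim}\label{soft}
A shared edge $f$ that meets exactly two edges $e,e'$ of $M$ is not soft at both.
\end{claim}

Suppose it is. It suffices to find $g\in P(e)$ and $g'\in P(e')$ such that $f,g,g'$ are pairwise disjoint, since then $M-e-e'+f+g+g'$ is a larger matching. If $f$ is long, Claim~\ref{flex} provides $g$ avoiding $f$, and then $g'$ avoiding $f\cup g$. Here we use that $g$ is disjoint from $e'$.

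Now let $f$ be short, and use primes for the objects associated with $e'$. We may assume that $f$ contains the free vertices $b$ and $b'$. Short edges $g\in\cA$ and $g'\in\cA'$ are suitable if $z(f),z(g),z(g')$ are distinct and $g\cap g'\cap W=\emptyset$. Assume there are no such edges. Take a short edge $g'\in\cA'$ with $z(g')\ne z(f)$, and write $g'\cap W=\{a',v\}$. Then every short edge of $\cA$ that avoids $z(f)$ and $z(g')$ contains $v$. There is at least one such edge, and comparing with it shows that all but at most $2\kappa$ short edges of $\cA'$ contain $v$ too.

If $|\cB|\le2\kappa$, then $v$ lies in at least $x-4\kappa$ members of $P(e)$. If $|\cB|>2\kappa$, then $v$ must be the vertex $c$ of Claim~\ref{cross}, and the same bound holds. The same argument applies to $P(e')$, which is disjoint from $P(e)$. Hence $d(v)\ge1.8r-8\kappa>r$. This contradiction proves Claim~\ref{soft}.

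Set $h=3u/2$ and $\eta=1/100$. Each edge $f$ of $G$ sends weight to edges of $M$ as follows.
\begin{itemize}
\item[(R1)] If $f$ is blocked, it sends its weight to the edge of $M$ containing $z(f)$. If $f\in P(e)$, it sends its weight to $e$. If $f$ is shared and meets three edges of $M$, then it is long, and it sends $u$ to each of them.
\item[(R2)] Suppose $f$ is shared and meets exactly two edges of $M$, one long and one short. Then it sends $h-\eta$ to the long one. To the short one it sends $h+\eta$ if $f$ is long, and $w-h+\eta$ if $f$ is short.
\item[(R3)] Suppose $f$ is shared and meets exactly two edges of $M$, both long or both short. Then it sends $h$ to each if $f$ is long, and $w/2$ to each if $f$ is short. If $f$ is soft at one of the two, then that one receives $\eta$ less and the other receives $\eta$ more.
\end{itemize}
Rule (R3) is well defined by Claim~\ref{soft}. Every edge sends at least its own weight. So it remains to show that the total amount $L$ received by an edge $e\in M$ is at most $6r$.

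\paragraph{The amount received by a long edge.}
Let $e$ be long, with $P,s,D$ as above. A \emph{bridge} is a short shared edge that meets $e$ and another long edge $e'$ of $M$. If a bridge $f$ meets $e$ at $v$, then $v$ lies in every member of $P$. Indeed, if $g\in P$ avoided $v$, then $M-e-e'+f+g$ would be a maximum matching with more short edges. A bridge sends $w/2\le h+\frac12$ to $e$. Any other edge of $N(e)\setminus P$ sends at most $h+\eta<w/2$.

If $P$ has three common vertices, then it consists of $\mu\ge1$ copies of $e$, and
$$L\le3u\mu+3(r-\mu)\frac w2\le3u+3(r-1)\frac w2\le6r.$$
(The last inequality is an equality for odd $r$.) If $P$ has exactly two common vertices, then the edges containing them send at most $w/2$ for each of these two vertices that they contain. So $L\le rw+r(h+\eta)<6r$.

Now suppose that $P$ has at most one common vertex. There are at most $2D$ bridges: there are none unless $P$ is a star, and then there are at most $r-|P|\le 2D$ by Lemma~\ref{slack}(a). Since $3u|P|+hs=3u(2r-D)\le6r+6-3D$, we obtain
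\begin{equation}\label{eq-long}
L\le6r+6-2D+\eta s.
\end{equation}
If $D\ge r/50$, this is less than $6r$ because $s\le3r$. If $P$ is a cluster, then its defect $\sigma$ is at least $20$ by Property~(c), and Lemma~\ref{slack}(c) gives $L\le6r+6-\sigma/2+3\eta\sigma/2<6r$.

In the remaining case $e$ is flexible. Each edge of $N(e)\setminus P$ that avoids the core sends at most $h-\eta$ to $e$. There are at least $s-4D$ such edges by Claim~\ref{flex}, so we may subtract $2\eta(s-4D)$ from the right side of~\eqref{eq-long}. Also $|P|\le3r/2$, so $s=4r-2|P|-2D\ge r-2D$. Therefore
$$L\le6r+6-2D-\eta(s-8D)\le6r+6-\eta r<6r.$$

\paragraph{The amount received by a short edge.}
Let $e$ be short, with $a,b,\cA,\cB,x,y$ as above. Blocked edges send at most $w\cdot(d(z(e))-1)=O(1)$ to $e$. Let $\alpha$ be the number of edges that contain both $a$ and $b$ and are not blocked. Let $t_a$ be the number of short shared edges that contain $a$ and meet a long edge of $M$, and define $t_b$ similarly.

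If $t_b>0$, then $\cA$ contains at most $\kappa$ short edges. To see this, let $f$ be counted by $t_b$, and let $e'$ be the long edge of $M$ that it meets. If a short edge $g\in\cA$ had $z(g)\ne z(f)$, then $M-e-e'+f+g$ would be a maximum matching with more short edges. The symmetric statement holds for $t_a$. We deduce that
\begin{equation}\label{eq-xy}
2x+y+\frac{t_a+t_b}2\le\frac{3r+x}2+O(1).
\end{equation}
Indeed, if $t_a,t_b>0$, then $x\le2\kappa$ and $t_a+t_b\le2r-y$. If instead, say, $t_a=0$, then either $t_b=0$ or $t_b\le r-|\cB|\le r-x+\kappa$. In each case~\eqref{eq-xy} follows from $x+y\le r+2\kappa$.

Think of each of $a$ and $b$ as having $r$ places for edges, and allow $w/2$ for each place. These allowances add up to $4r+O(1)$, and they cover the edges counted by $\alpha$. An edge of $\cA\cup\cB$ exceeds its allowance by at most $2+O(1/r)$ if it is short, and by at most $1+O(1/r)$ if it is long. A shared edge exceeds its allowance by at most $\frac12+\eta$ if it is counted by $t_a+t_b$, and by at most $\eta$ otherwise. On the other hand, if $b$ is free then $t_b=0$, and every shared edge containing $b$ but not $a$ sends at most $w/2-\eta$ to $e$. The same holds with $a$ and $b$ exchanged.

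If $e$ is not rich, then~\eqref{eq-xy} gives $L\le4r+1.95r+2\eta r+O(1)<6r$. If $e$ is rich, then at least one of its vertices is free, say $b$.

Suppose that $a$ is not free. Then $|\cA|\ge0.9r-2\kappa$. So at most $0.1r+O(1)$ places at $a$ are not filled by $\cA$, and $|\cB|\le0.1r+O(1)$ by Claim~\ref{cross}. Thus $r-\alpha-|\cB|\ge0.8r-O(1)$ places at $b$ fall short of their allowance by at least $\eta$. Using~\eqref{eq-xy} and $x\le r+2\kappa$, we get
$$L\le4r+2r+0.1\eta r-0.8\eta r+O(1)<6r.$$

Finally suppose that both $a$ and $b$ are free. By Claim~\ref{cross}, all edges of $\cA\cup\cB$ contain a vertex $c$ of the third class, so $x+y\le r$. Let $Q$ consist of $\cA\cup\cB$ and the edges counted by $\alpha$, and let $\omega$ be its total weight. Property~(d) for the triple $\{a,b,c\}$ gives $\omega\le6r-\kappa$. Set $j=2r-2\alpha-x-y\geq0$. Then $2|Q|+j\le3r$, and hence $\omega+jw/2\le3rw/2\le6r+3$. Apart from $Q$ and the blocked edges, at most $j$ edges send weight to $e$, each at most $w/2-\eta$. With $\lambda=2\eta/w\ge1/250$ we have
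$$\omega+j\Bigl(\frac w2-\eta\Bigr)=\lambda\omega+(1-\lambda)\Bigl(\omega+\frac{jw}2\Bigr),$$
and therefore
$$L\le6r+3-\frac{6r-\omega}{250}+w\cdot\bigl(d(z(e))-1\bigr).$$
If $d(z(e))\le3$, this is at most $6r+3-16+10<6r$. If $d(z(e))>3$, then by the choice of $M$ every short $f\in P(e)$ has $d(z(f))>3$, and so has weight at most $w-\frac12$. Then $\omega\le w|Q|-x/2\le5.55r+3$, and again $L<6r$. This completes the proof.
\end{proof}

\section{Maximum degree and the proof of Theorem~\ref{maxdeg}}\label{sec-maxdeg}

To apply Theorem~\ref{key} to a tripartite 3-graph $H$, we must first contract its heavy clusters. When we speak of a heavy cluster \emph{of $H$}, we include all edges of $H$ parallel to its four triples. We need two facts about them.

\begin{lem}\label{clusters}
Let $H$ be a tripartite 3-graph with maximum degree at most $r$.
\begin{itemize}
\item[(a)] Distinct heavy clusters of $H$ are vertex-disjoint.
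\item[(b)] Let $S$ be a set of vertices of a cluster, with at most one from each class. If $S$ is not an edge of the cluster, then some edge of the cluster avoids $S$.
\end{itemize}
\end{lem}

\begin{proof}
In a cluster of defect $\sigma$, the multiplicities of any two triples add up to at most $r$, and hence also to at least $r-\sigma$. So each multiplicity is at least $r/2-\sigma$, which exceeds $r/3$ if the cluster is heavy. A vertex lies in at most two triples of such multiplicity. Thus two heavy clusters that share a vertex share both triples through it, and they coincide because $F$ is connected. This proves (a).

For (b), the four triples on $V(F)$ that are not edges of $F$ are the complements of the edges of $F$, and $S$ is contained in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maxdeg}]
Suppose $H$ has $q$ heavy clusters. Together they have at most $(2r-1)q+k$ edges. Delete these edges, and contract the vertex set of each heavy cluster to a single vertex. Let $Z$ be the set of new vertices, and give every remaining edge weight $3u$.

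The result $G$ is a system. Degrees in $Z$ are less than $60$, we have $3u\le w-\frac12$, and at most $3r/2$ edges have two or more vertices in a given triple. By Theorem~\ref{key}, $G$ has at most $(2r/u)\nu(G)\le(2r-1)\nu(G)$ edges. By Lemma~\ref{clusters}(b), any matching of $G$ can be extended in $H$ by one edge from each heavy cluster. Hence $\nu(H)\ge\nu(G)+q$, and the bound follows.

Equality holds for disjoint unions of clusters of defect $0$ or $1$. Clusters of defect $1$ exist for every $r\ge3$, as we will see in Section~\ref{sec-ex}.
\end{proof}

\section{Stability and the proof of Theorem~\ref{main}}\label{sec-main}

In a regular hypergraph, a cluster of positive defect is met by further edges, and the gain in Theorem~\ref{main} comes from these edges. We account for it by giving them extra weight. This can violate Property~(d), so we also have to contract some triples.

\begin{proof}[Proof of Theorem~\ref{main}]
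Removing a component $\rF$ reduces both sides of the inequality by $1$, so we may assume that $k=0$. We must show that $6r\nu(H)\ge3nru$.

We will select disjoint vertex sets called \emph{gadgets}, deleting some edges each time. At each moment $W$ denotes the set of vertices that lie in no gadget. An \emph{end} of a gadget $X$ is a pair $(f,v)$ with $v\in f\cap X$, where $f$ is an edge that is still present just after $X$ is selected. Each end will have a weight, and some ends will be \emph{marked}. The weight of an edge is the sum of the weights of its ends, plus $u$ for each of its vertices in $W$. Initially there are no gadgets, and the total weight is $3nru$. We will ensure that each new gadget reduces the total weight by at most $6r$.

\paragraph{Stage 1.}
For each heavy cluster of $H$, select its vertex set as a gadget and delete the edges of the cluster. If its defect is $\sigma$, then $\sigma\ge1$, and the gadget has exactly $\sigma$ ends in each class. Give each end weight $m/\sigma$, and mark the ends if $\sigma=1$. There is one exception. If $\sigma=1$ and exactly two of the three ends lie on a common edge, then we mark none of them, and we move weight $\frac12$ from the third end to one of those two. In all cases the total weight drops by $6ru-3m=6r$ for each gadget.

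After Stage 1, all vertices of $W$ still have degree $r$. The following property holds now, and it will be preserved by the later stages.
\begin{itemize}
\item[($*$)] An edge with at least two vertices in $W$ has weight $w$ if it has a marked end, and weight at most $w-\frac12$ otherwise.
\end{itemize}

For a triple $T\subseteq W$, let $E(T)$ be the family of current edges with at least two vertices in $T$. Call $T$ \emph{heavy} if $E(T)$ has weight more than $6r-\kappa$. To \emph{collapse} $T$ is to select it as a gadget and delete $E(T)$. A heavy triple $T$ has two properties.
\begin{itemize}
\item[(i)] Collapsing $T$ produces at most $\kappa$ ends.
\item[(ii)] For each $c\in T$, at least three edges of $E(T)$ avoid $c$ and have a marked end.
\end{itemize}
Indeed, $|E(T)|\ge(6r-\kappa)/w\ge3r/2-1-\kappa/4$. The number of ends is at most $3r-2|E(T)|$, which gives (i). Since $w|E(T)|\le3rw/2\le6r+3$, Property~($*$) shows that only $O(1)$ edges of $E(T)$ have no marked end. At least $|E(T)|-r\geq r/2-O(1)$ edges of $E(T)$ avoid $c$, which gives (ii).

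\paragraph{Stage 2.}
As long as some triple $T\subseteq W$ is such that $E(T)$ has weight more than $6r$, proceed as follows. Since $w|E(T)|>6r$, the number $r$ must be odd and $|E(T)|=(3r-1)/2$. Then
$$w|E(T)|=6r+1-\frac1r=6r+(m-u).$$
An edge inside $W$ has weight $3u=w-(m-u)$, so $E(T)$ contains no such edge. Thus every edge of $E(T)$ has two vertices in $T$ and one in a gadget. Collapse $T$. The vertices remaining in $W$ still have degree $r$, and $T$ has exactly one end. Mark this end and give it weight $m$. This raises the weight of its edge by $m-u$, so the total weight drops by at most $6r$.

\paragraph{Stage 3.}
As long as there is a heavy triple, collapse it. Leave its ends unmarked and give them weight $u$. No edge weight changes during this stage, so each family $E(T)$ that we delete has weight at most $6r$.

\paragraph{The matching.}
Let $q$ be the final number of gadgets. Form $G$ from the remaining edges by contracting each gadget to a single vertex of $Z$. Then $G$ is a system. Property~(a) follows from (i) and the definition of a heavy cluster. Properties~(c) and~(d) are ensured by Stages~1 and~3. For Property~(b) we use~($*$), together with the fact that a gadget with a marked end has at most three ends. We also note that an edge with one vertex in $W$ has weight at most $u+2m+\frac12\le5.6$, and an edge with none has weight at most $3m+\frac12\le7$. By Theorem~\ref{key}, $G$ has a matching $M$ with
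$$6r|M|\ge3nru-6rq.$$
We regard $M$ as a matching of $H$, in which each gadget is met by at most one edge. It suffices to extend $M$ by one edge for each gadget.

Consider first a collapsed triple $T$. At most one of its vertices is covered by $M$. Choose $c_T\in T$ so that $M$ avoids $T-c_T$. If $T$ was collapsed in Stage~2, take $c_T$ to be the vertex of its only end. By (ii), at least three of the edges deleted with $T$ consist of $T-c_T$ and the vertex of a marked end. Each edge was deleted with at most one triple, and each gadget has at most three marked ends. So by Hall's theorem we can choose one such edge $g_T$ for every $T$, in such a way that their marked ends belong to distinct gadgets.

We check that $M$ and the edges $g_T$ form a matching. The edges $g_T$ avoid $W$, so we only need to look inside each gadget $X$.
\begin{itemize}
\item If $X$ was collapsed in Stage~3, then it has no marked ends. It is met only by $g_X$, which avoids $c_X$, and possibly by one edge of $M$ at $c_X$.
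\item If $X$ was collapsed in Stage~2, then apart from $g_X$ it can be met only by the edge of its unique end, and only at $c_X$.
\item If $X$ comes from a cluster, then it is met by at most one edge of $M$ and at most one edge $g_T$. Suppose both occur. Then the ends of $X$ are marked, so the defect is $1$, and by the exception in Stage~1 the three ends lie on three different edges. Hence the two edges meet $X$ in one vertex each, and these vertices are in different classes.
\end{itemize}
In the last case, the set of vertices of $X$ covered so far has at most one vertex in each class and is not an edge of the cluster. By Lemma~\ref{clusters}(b), we can add one edge from every heavy cluster. Hence $\nu(H)\ge|M|+q$, and so $6r\nu(H)\ge3nru$, as required.
\end{proof}

\section{Constructing regular hypergraphs with no large matchings}\label{sec-ex}

The examples consist of small intersecting families that are one edge short of being regular, all attached to one triple. For large $r$ these are the two kinds of gadget in the preceding proof.

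\begin{proof}[Proof of Theorem~\ref{examples}]
If $r$ is even, let $F'$ be obtained from $\rF$ by deleting one copy of $x_1x_2x_3$. If $r$ is odd, let $F'$ be obtained from $\frac{r-1}2\cdot F$ by adding one copy of $x_1x_2x_3$. In both cases $F'$ is intersecting and has $2r-1$ edges. Its $i$th class consists of one vertex of degree $r$ and one vertex $v_i$ of degree $r-1$.

Take $(R-1)/2$ disjoint copies of $F'$, and a new vertex $a_i$ in the $i$th class for $i=1,2,3$. For each copy of $F'$, add the three edges $v_1a_2a_3$, $a_1v_2a_3$ and $a_1a_2v_3$. If $r$ is odd, also add the edge $a_1a_2a_3$ once. The result is connected and $r$-regular, and has $R$ vertices in each class. Any two added edges meet. So the edge set is a union of $(R+1)/2$ intersecting families, and a matching contains at most one edge from each.
\end{proof}

\section{Concluding remarks}\label{sec-end}

We have proved Theorem~\ref{main} only for large $r$, and we have not tried to make $r_0$ small. For the remaining values of $r$, our results place the best coefficient in Theorem~\ref{HNreg} between $R$ and $4r-1$. We know of no $r$ for which the bound of Theorem~\ref{main} fails. For $r=2$ it follows from Brooks' theorem, since the line graph has maximum degree at most $3$ and its $K_4$ components correspond to copies of $F$. For $r=3$ it would say that every $3$-regular tripartite 3-graph has a matching of size at least $2n/3$.

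For Theorem~\ref{HNone} we have determined the order of the best coefficient but not its exact value, which for large $r$ lies between $R$ and $2r-1$. In that setting a cluster of defect $1$ is guaranteed only one end. The edge of that end would have to carry all the extra weight that we spread over three edges in Section~\ref{sec-main}, and Theorem~\ref{key} does not allow weights that large.

\end{document}
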